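\documentclass[a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\dd{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{\large Elementary proofs of the incremental moment estimates for inverse
subordinators and of the error bounds for time-changed stochastic differential equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the two-sided estimates of
Bio\v{c}i\'c, Jin and Kobayashi for the incremental moments of inverse subordinators.
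The proof rests on the independence of increments at fixed times and on the concavity
of the renewal function of a special subordinator. It also removes the upper scaling
hypothesis from the lower bound and makes the constant explicit. We then recover their
Euler--Maruyama error bounds for two classes of time-changed equations by a single argument.
\vspace{2mm}

\noindent\textbf{Keywords:} inverse subordinator; renewal function; special Bernstein
function; time-changed stochastic differential equation; Euler--Maruyama scheme.
\vspace{2mm}

\noindent\textbf{MSC (2020):} Primary 60G51; Secondary 60H35, 65C30, 60K50
\end{abstract}

\section{Introduction}

Let $D$ be a subordinator with Laplace exponent $\phi$, let $E$ be its inverse, and let
$B$ be a Brownian motion independent of $D$. The process $B\circ E$ rests during the
intervals that $D$ jumps over, which makes it a standard model of subdiffusion. When an
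equation driven by $B\circ E$ is discretized on a deterministic grid, the effective step
sizes are the increments of $E$, so the error analysis calls for their moments.

Gajda and Magdziarz \cite[Lemma 2.1]{GM} estimated these moments for stable $D$. The main
theorem of Bio\v{c}i\'c, Jin and Kobayashi \cite[Theorem 2.1]{BJK} treats general
subordinators. It bounds $\E[E_t^p]$ on both sides, bounds the incremental moments from
above in terms of the renewal function $U(t)=\E[E_t]$, and shows that
\begin{equation}\label{intro}
 \E[(E_b-E_a)^n]\asymp \bigl(\psi(b)-\psi(a)\bigr)\,\psi(b-a)^{n-1},
 \qquad \psi(t):=\frac1{\phi(1/t)},
\end{equation}
when $\phi$ is a special Bernstein function with weak lower and upper scaling. Most of the
work lies in the lower bound. It starts from the $n$-fold integral formula of Lager{\aa}s
\cite{Lageras} (see also \cite{VT}), estimates the potential density by means of a
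Tauberian lemma and a derivative bound of Kim and Mimica \cite{KM12,KM14}, and ends with an
$n$-dimensional substitution and a product of beta integrals.

We have two aims: (i) to prove the whole of \cite[Theorem 2.1]{BJK} without these tools,
and (ii) to shorten the passage from that theorem to the approximation results of
\cite{BJK}.

For (i), the main observation is that the dependence on $n$ can be settled before any
scaling condition is used. For every special $\phi$, the concavity of $U$ gives
\begin{equation}\label{ratio}
 1\le \frac{\E[(E_b-E_a)^n]}{(U(b)-U(a))\,U(b-a)^{n-1}}\le n!,
\end{equation}
and both constants are optimal. What remains of \eqref{intro} is the case $n=1$. There the
lower bound comes from the fact that $M$ increments of $D$, each lying in $(b/M,b]$, add up
to a point of $(b,Mb]$.

For (ii), the equations in question are
\[
 \dd X_t=F(\theta_t,X_t)\,\dd E_t+G(\theta_t,X_t)\,\dd B_{E_t},
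 \qquad\text{with $\theta_t=t$ or $\theta_t=E_t$.}
\]
In \cite{BJK}, the first case is handled by a four-term error decomposition and exponential
tilting. The second is handled by the duality principle of \cite{Kobayashi}, an error
estimate for the classical Euler scheme, and the modulus of continuity estimate of
\cite{FN}. We obtain both by applying one Gronwall lemma twice.

Several of our steps are classical or are kept from \cite{BJK}; their sources are recorded
in Remarks \ref{r:moments} and \ref{r:sde}. We do not revisit the criterion for exponential
moments \cite[Theorem 2.3]{BJK} or the sharpness example \cite[Theorem 6.1]{BJK}.

Section \ref{s:moments} proves the moment estimates, Section \ref{s:sde} proves the error
bounds, and Section \ref{s:remarks} compares the arguments with earlier work.

\section{Moments and incremental moments of inverse subordinators}\label{s:moments}

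Let $D$ be a subordinator with $\E[e^{-\lambda D_s}]=e^{-s\phi(\lambda)}$ and
$\phi\not\equiv0$. Compound Poisson processes are allowed. Since $D$ is nondecreasing, its
inverse is an occupation time:
\[
 E_t:=\inf\{s>0:D_s>t\}=\int_0^\infty\1_{\{D_s\le t\}}\,\dd s,\qquad t\ge0.
\]
The renewal measure $U(\dd x):=\int_0^\infty\P(D_s\in\dd x)\,\dd s$ therefore has
distribution function $U(t)=\E[E_t]$. Its Laplace transform is
$\int_0^\infty e^{-s\phi(\lambda)}\,\dd s=1/\phi(\lambda)$. We keep the notation
$\psi(t)=1/\phi(1/t)$, with $\psi(0):=\psi(0+)=1/\phi(\infty)$.

The exponent $\phi$ is \textit{special} if $\lambda/\phi(\lambda)$ is a Bernstein function,
that is, if
\begin{equation}\label{special}
 \frac{\lambda}{\phi(\lambda)}=k_0+k_1\lambda+\int_{(0,\infty)}(1-e^{-\lambda r})\,\mu(\dd r),
 \qquad\lambda>0,
\end{equation}
for some $k_0,k_1\ge0$ and some measure $\mu$. For $\alpha>0$, $c_0\in(0,1]$ and
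$\lambda_0\ge0$, the \textit{weak lower scaling condition}
$\phi\in\mathrm{WLSC}(\alpha,c_0,\lambda_0)$ means that
$\phi(x\lambda)\ge c_0x^\alpha\phi(\lambda)$ whenever $x\ge1$ and $\lambda\ge\lambda_0$.
We read $1/0$ as $\infty$.

\begin{theorem}\label{thm:moments}
Let $0\le a<b<\infty$, $h:=b-a$ and $n\in\N$.
\begin{enumerate}[(a)]
\item For all $t\ge0$ and $p>0$,
\[
 \max_{\eps\in[0,1]}\eps^p\,\frac{e^{-\eps}-e^{-1}}{1-e^{-1}}\;\psi(t)^p
 \le\E[E_t^p]\le e\,\Gamma(p+1)\,\psi(t)^p.
\]
\item For every $\phi$,
\[
 \E[(E_b-E_a)^n]\le n!\,\bigl(U(b)-U(a)\bigr)U(h)^{n-1}
 \le e^{n-1}n!\,\bigl(U(b)-U(a)\bigr)\psi(h)^{n-1}.
\]
\item If $\phi$ is special, then
\[
 \bigl(U(b)-U(a)\bigr)U(h)^{n-1}\le\E[(E_b-E_a)^n]
 \le\frac{e^{n-1}n!}{1-2e^{-1}}\bigl(\psi(b)-\psi(a)\bigr)\psi(h)^{n-1}.
\]
\item If $\phi$ is special, $\phi\in\mathrm{WLSC}(\alpha,c_0,\lambda_0)$ and
$b<1/\lambda_0$, then, with $M:=\lceil(12/c_0)^{1/\alpha}\rceil$,
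\[
 \E[(E_b-E_a)^n]\ge\frac{1}{4\cdot5^{M}}\bigl(\psi(b)-\psi(a)\bigr)\psi(h)^{n-1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $t>0$. For $y\ge0$ we have
$e^{-1}\1_{\{y\le1\}}\le e^{-y}\le e^{-1}+(1-e^{-1})\1_{\{y\le1\}}$.
Putting $y=D_s/t$ and taking expectations gives
\begin{equation}\label{tail}
 \frac{e^{-s/\psi(t)}-e^{-1}}{1-e^{-1}}\le\P(D_s\le t)\le e^{1-s/\psi(t)}.
\end{equation}
Insert these bounds into $\E[E_t^p]=\int_0^\infty ps^{p-1}\P(D_s\le t)\,\dd s$, keeping only
the range $s\le\eps\psi(t)$ for the lower one. The case $t=0$ follows on letting
$t\downarrow0$, as $E$ is right-continuous.

\medskip
(b) Write $m_k(t):=\E[E_t^k]$, with $m_0\equiv1$. Let $I$ be $(a,b]$ or $[0,b]$, and put
$A_s:=\int_s^\infty\1_I(D_r)\,\dd r$, so that $A_0$ is $E_b-E_a$ or $E_b$, respectively.
By the chain rule, $A_0^n=n\int_0^\infty\1_I(D_s)A_s^{n-1}\,\dd s$. On the event
$\{D_s\in I\}$,
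\[
 A_s=\int_0^\infty\1_{\{D_{s+r}-D_s\le b-D_s\}}\,\dd r,
\]
and $(D_{s+r}-D_s)_{r\ge0}$ is a copy of $D$ independent of $D_s$. Hence
\begin{equation}\label{kac}
 \E[A_0^n]=n\int_0^\infty\E\bigl[\1_I(D_s)\,m_{n-1}(b-D_s)\bigr]\dd s
 =n\int_I m_{n-1}(b-x)\,U(\dd x).
\end{equation}
For $I=[0,b]$ this gives $m_n(b)\le n\,m_{n-1}(b)U(b)$, so $m_k\le k!\,U^k$ on $(0,\infty)$
by induction. For $I=(a,b]$ it then gives
\[
 \E[(E_b-E_a)^n]\le n\,m_{n-1}(h)\bigl(U(b)-U(a)\bigr)\le n!\,U(h)^{n-1}\bigl(U(b)-U(a)\bigr).
\]
Finally, $U\le e\psi$ by (a).

\medskip
(c) Divide \eqref{special} by $\lambda$. By the uniqueness of Laplace transforms,
$U(\dd x)=k_1\delta_0(\dd x)+u(x)\,\dd x$, where $u(x):=k_0+\mu(x,\infty)$ is nonincreasing.
Thus $U$ is concave and nonnegative on $[0,\infty)$. Together with Jensen's inequality, this
gives $m_{n-1}(y)\ge U(y)^{n-1}\ge(y/h)^{n-1}U(h)^{n-1}$ for $0\le y\le h$. So, by
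\eqref{kac},
\[
 \E[(E_b-E_a)^n]\ge U(h)^{n-1}\int_a^b n\Bigl(\frac{b-x}{h}\Bigr)^{n-1}u(x)\,\dd x
 \ge U(h)^{n-1}\int_a^b u(x)\,\dd x.
\]
The last step is Chebyshev's integral inequality: both factors of the integrand are
nonincreasing, and the first has mean value $1$ over $(a,b)$. This proves the lower bound.

Next, Fubini's theorem turns $\psi(t)=\int_{[0,\infty)} e^{-x/t}\,U(\dd x)$ into
\begin{equation}\label{average}
 \psi(t)=\int_0^\infty U(rt)\,e^{-r}\,\dd r,
\end{equation}
which extends to $t=0$ by right-continuity. For $0<r\le1$ we have
$U(rb)-U(ra)=r\int_a^bu(rx)\,\dd x\ge r\,(U(b)-U(a))$. Therefore
\[
 \psi(b)-\psi(a)\ge\bigl(U(b)-U(a)\bigr)\int_0^1re^{-r}\,\dd r
 =(1-2e^{-1})\bigl(U(b)-U(a)\bigr),
\]
and the upper bound follows from (b).

\medskip
(d) The choice of $M$ gives $\psi(b/M)\le\psi(b)/12$. For $\psi(b)/4\le s\le\psi(b)/2$,
applying \eqref{tail} at $t=b$ and at $t=b/M$ yields
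\[
 \P(b/M<D_s\le b)\ge\frac{1}{1+\sqrt e}-e^{-2}>\frac15 .
\]
Since $D_{Ms}$ is a sum of $M$ independent copies of $D_s$, it follows that
$\P(b<D_{Ms}\le Mb)\ge5^{-M}$ for these $s$. Consequently,
\begin{equation}\label{density}
 Mb\,u(b)\ge U(Mb)-U(b)=M\int_0^\infty\P(b<D_{Ms}\le Mb)\,\dd s\ge\frac{M\psi(b)}{4\cdot5^M}.
\end{equation}
By \eqref{average} and the concavity of $U$, we have $\psi(a)\ge(a/b)\psi(b)$, and also
$\psi(h)\le U(h)$ by Jensen's inequality. The first of these facts gives
\[
 U(b)-U(a)\ge h\,u(b)\ge\frac{1}{4\cdot5^M}\,\frac hb\,\psi(b)
 \ge\frac{\psi(b)-\psi(a)}{4\cdot5^M}.
\]
Substituting this and $U(h)\ge\psi(h)$ into the lower bound of (c) completes the proof.
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item Parts (a), (b) and the upper bound in (c) are parts (a) and (b)(i) of
\cite[Theorem 2.1]{BJK}, with the same constants. Part (d) gives part (b)(ii) on the same
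range of $a$ and $b$. The factor written there as $Cn!$, with $C$ depending on $n$ and on
the lower and upper scaling parameters, becomes $1/(4\cdot5^M)$. This depends only on
$\alpha$ and $c_0$, and upper scaling is not assumed.
\item Neither constant in \eqref{ratio} can be improved. For $D_s=s$ the ratio equals $1$.
For the special exponent $\phi(\lambda)=\lambda/(1+\lambda)$, we have $U(t)=1+t$ and $E_0$
is standard exponential. Then $m_{n-1}\ge(n-1)!$, so by \eqref{kac} the ratio is at least
$n!/(1+h)^{n-1}$, which tends to $n!$ as $h\downarrow0$.
\end{enumerate}
\end{remark}

\section{Strong approximation of time-changed SDEs: the \textit{asynchronous} and
\textit{synchronous} cases together}\label{s:sde}

Assume now that $\phi(\infty)=\infty$, so that $E$ is continuous. Let $B$ be a Brownian
motion in $\R^{d'}$ independent of $D$. Fix $0\le t_0<T$ and $x_0\in\R^d$, and consider
\begin{equation}\label{sde}
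 X_t=x_0+\int_{t_0}^tF(\theta_r,X_r)\,\dd E_r+\int_{t_0}^tG(\theta_r,X_r)\,\dd B_{E_r},
 \qquad t_0\le t\le T.
\end{equation}
In the terminology of \cite{BJK}, the case $\theta_t=t$ is \textit{asynchronous} and the
case $\theta_t=E_t$ is \textit{synchronous}. For some $K>0$ and $\rho\in(0,1]$, the
coefficients are required to satisfy
\begin{align}
 |F(t,x)-F(t,y)|+|G(t,x)-G(t,y)|&\le K|x-y|,\label{lip}\\
 |F(t,x)|+|G(t,x)|&\le K(1+|x|),\label{growth}\\
 |F(s,x)-F(t,x)|+|G(s,x)-G(t,x)|&\le K(1+|x|)|s-t|^\rho.\label{holder}
\end{align}
Here $x,y\in\R^d$, and $s,t$ range over $[t_0,T]$ in the asynchronous case and over
$[0,\infty)$ in the synchronous case. Let $X$ be the unique strong solution; see
\cite{Kobayashi}.

Take a deterministic grid $t_0<t_1<\dots<t_L=T$ whose largest step is $\Delta$. Write
$\delta_i:=E_{t_{i+1}}-E_{t_i}$, and let $\underline t$ be the last grid point not exceeding
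$t$. The piecewise-constant Euler--Maruyama approximation is given by $X^\Delta_{t_0}=x_0$,
\[
 X^\Delta_{t_{i+1}}=X^\Delta_{t_i}+F(\theta_{t_i},X^\Delta_{t_i})\,\delta_i
 +G(\theta_{t_i},X^\Delta_{t_i})\bigl(B_{E_{t_{i+1}}}-B_{E_{t_i}}\bigr),
 \qquad X^\Delta_t:=X^\Delta_{\underline t}.
\]
It agrees on the grid with its continuous interpolation
\[
 \wt X_t:=x_0+\int_{t_0}^tF(\theta_{\underline r},X^\Delta_r)\,\dd E_r
 +\int_{t_0}^tG(\theta_{\underline r},X^\Delta_r)\,\dd B_{E_r}.
\]
The next statement contains Theorems 3.1, 4.1 and 4.4 of \cite{BJK}. The dimensions are
regarded as fixed.

\begin{theorem}\label{thm:sde}
Let $\eps\in(0,1)$, with $\eps<2\rho$ in the synchronous case. There is a constant
$C=C(K,\phi,\eps)$ such that, for all $T$ and all grids with $\Delta<1$,
\[
 \E\Bigl[\sup_{t_0\le t\le T}|X_t-X_t^\Delta|^2\Bigr]\le C(1+|x_0|^2)e^{CT}\times
 \begin{cases}
 \Delta^{2\rho}+\psi(\Delta)^{1-\eps}&\text{if }\theta_t=t,\\[1mm]
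 \psi(\Delta)^{\min\{1,2\rho\}-\eps}&\text{if }\theta_t=E_t.
 \end{cases}
\]
The same bound holds for $\wt X$. If $\phi(\lambda)\ge c\lambda^\alpha$ for some $c>0$,
$\alpha\in(0,1]$ and all large $\lambda$, then $\psi(\Delta)$ may be replaced by
$\Delta^\alpha$. The resulting strong orders are $\min\{\rho,\frac\alpha2(1-\eps)\}$ and
$\frac\alpha2(\min\{1,2\rho\}-\eps)$, respectively.
\end{theorem}

The proof needs one lemma. As in \cite{BJK}, we realize $B$ and $D$ on a product space with
measure $\P_B\times\P_D$ and first keep the path of $D$ fixed. For almost every such path,
$E$ is a deterministic continuous function, $B\circ E$ is a continuous $\P_B$-martingale
whose covariation matrix is $E$ times the identity, and \eqref{sde} holds under $\P_B$.

Fix an integer $q\ge4/\eps$ and let $\|\cdot\|$ be the norm of $L^{2q}(\P_B)$. For
progressively measurable $f,g$ with bounded paths, put
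\[
 J_t:=\int_{t_0}^tf_r\,\dd E_r+\int_{t_0}^tg_r\,\dd B_{E_r},
 \qquad J_t^*:=\sup_{t_0\le r\le t}|J_r|.
\]
If $|f_r|+|g_r|\le H_r$, then the Burkholder--Davis--Gundy and Minkowski inequalities give,
with a constant $\kappa=\kappa(q)$,
\begin{equation}\label{bdg}
 \Bigl\|\sup_{s\le r\le t}|J_r-J_s|\Bigr\|
 \le\int_s^t\|H_r\|\,\dd E_r+\kappa\Bigl(\int_s^t\|H_r\|^2\,\dd E_r\Bigr)^{1/2},
 \qquad t_0\le s\le t\le T.
\end{equation}

\begin{lemma}\label{gronwall}
Let $W\ge0$ be any random variable with $\|W\|<\infty$. If $|f_r|+|g_r|\le K(W+J_r^*)$ for
all $r\in[t_0,T]$, then $\|W+J_T^*\|\le2\|W\|\exp\{(2K+\kappa^2K^2)E_T\}$.
\end{lemma}

\begin{proof}
Stopping $J$ when $|J|$ reaches a given level preserves the hypothesis, so by monotone
convergence we may assume that $J$ is bounded. Then $y(t):=\|W+J_t^*\|$ is finite and
nondecreasing, and \eqref{bdg} gives
\begin{align*}
 y(t)&\le\|W\|+K\int_{t_0}^ty\,\dd E+\kappa K\Bigl(y(t)\int_{t_0}^ty\,\dd E\Bigr)^{1/2}\\
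 &\le\|W\|+\frac{y(t)}2+\Bigl(K+\frac{\kappa^2K^2}2\Bigr)\int_{t_0}^ty\,\dd E.
\end{align*}
Subtract $y(t)/2$ and apply Gronwall's inequality for the continuous integrator $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sde}]
Below, $C$ depends only on $K,\phi,\eps$, and $\Lambda$ stands for a quantity of the form
$C(1+|x_0|)e^{CE_T}$. Both may change between occurrences. Set
\begin{align*}
 V&:=1+\sup_{t_0\le t\le T}|X_t|,&
 R&:=\max_{i}\sup_{t_i\le t\le t_{i+1}}|X_t-X_{t_i}|,\\
 S&:=\Bigl(\sum_{i}\delta_i^q\Bigr)^{1/q},&
 w&:=\max_i(\theta_{t_{i+1}}-\theta_{t_i})^\rho.
\end{align*}
Thus $w=\Delta^\rho$ in the asynchronous case, and $w\le S^\rho$ in the synchronous case.

\medskip\noindent\textbf{The solution.}
By \eqref{growth}, Lemma \ref{gronwall} applies to $J=X-x_0$ with $W=1+|x_0|$, and gives
$\|V\|\le\Lambda$. Now apply \eqref{bdg} with $H=KV$ on each $[t_i,t_{i+1}]$. Since
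$\delta_i\le E_T^{1/2}\delta_i^{1/2}$,
\[
 \|R\|^{2q}\le\sum_i\Bigl(K\|V\|\bigl(\delta_i+\kappa\delta_i^{1/2}\bigr)\Bigr)^{2q}
 \le\Lambda^{2q}S^q.
\]

\noindent\textbf{The error.}
Take $J=X-\wt X$, with integrands
$f_r=F(\theta_r,X_r)-F(\theta_{\underline r},X_r^\Delta)$ and
$g_r=G(\theta_r,X_r)-G(\theta_{\underline r},X_r^\Delta)$. Then
\[
 |X_r-X_r^\Delta|=|X_r-X_{\underline r}+J_{\underline r}|\le R+J_r^*,
\]
so $|f_r|+|g_r|\le K(wV+R+J_r^*)$ by \eqref{lip} and \eqref{holder}. Let $Z:=R+J_T^*$, which
dominates both $\sup_t|X_t-X_t^\Delta|$ and $\sup_t|X_t-\wt X_t|$. Lemma \ref{gronwall} with
$W=wV+R$ gives
\begin{equation}\label{conditional}
 \E_B[Z^2]\le\|Z\|^2\le\Lambda^2\,(w^2+S).
\end{equation}

\noindent\textbf{Averaging over $D$.}
Given $\beta>0$, choose $\lambda$ with $\phi(\lambda)\ge\beta+1$. Markov's inequality gives
$\P(D_s\le T)\le e^{\lambda T-s\phi(\lambda)}$, whence
\begin{equation}\label{expmoment}
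 \E[e^{\beta E_T}]=1+\beta\int_0^\infty e^{\beta s}\,\P(D_s\le T)\,\dd s\le1+\beta e^{\lambda T}.
\end{equation}
In particular, $U(T)\le Ce^{CT}$. Summing the bounds of Theorem \ref{thm:moments}(b) over
the grid gives $\E[S^q]\le e^{q-1}q!\,U(T)\,\psi(\Delta)^{q-1}$. For $0<\gamma\le2$ we have
$2\gamma\le q$ and $\gamma/q\le\eps$, while $\psi(\Delta)\le\psi(1)$. So, by H\"older's
inequality,
\begin{equation}\label{Smoment}
 \E\bigl[e^{CE_T}S^\gamma\bigr]\le\E\bigl[e^{2CE_T}\bigr]^{1/2}\,\E[S^q]^{\gamma/q}
 \le Ce^{CT}\psi(\Delta)^{\gamma-\eps}.
\end{equation}
Take expectations in \eqref{conditional}. For the term $S$, use \eqref{Smoment} with
$\gamma=1$. For the term $w^2$, use \eqref{expmoment} in the asynchronous case and
\eqref{Smoment} with $\gamma=2\rho$ in the synchronous case. As $\psi(\Delta)\le\psi(1)$,
the smaller power of $\psi(\Delta)$ dominates up to a constant, and the stated bounds follow.

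Finally, under the additional hypothesis, $\lambda^\alpha/\phi(\lambda)$ is bounded on
$[1,\infty)$, that is, $\psi(\Delta)/\Delta^\alpha$ is bounded on $(0,1)$. The strong orders
follow from $\E[Z]\le\E[Z^2]^{1/2}$.
\end{proof}

\begin{remark}
If $G\equiv0$, the term with $\kappa$ is absent from \eqref{bdg}, so $\|R\|\le\Lambda S$.
Taking $\gamma=2$ then replaces $\psi(\Delta)^{1-\eps}$ by $\psi(\Delta)^{2-\eps}$ in the
asynchronous bound, which is \cite[Corollary 3.3]{BJK}. Also, because duality is not used,
the synchronous case allows $t_0>0$; compare \cite[Remark 5.5]{BJK}.
\end{remark}

\section{Remarks}\label{s:remarks}

\begin{remark}[Comparing the proof of Theorem \ref{thm:moments} with earlier work]
\label{r:moments}
The proof of part (a) is that of \cite{BJK} in condensed form. Identity \eqref{kac} is one
step of Kac's moment formula \cite{FP}, and the induction that produces $n!$ is the argument
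of Khas'minskii's lemma \cite{Khas}. Iterating \eqref{kac} gives the formula of
\cite{Lageras,VT} that is quoted in \cite{BJK}. An equivalent of the uniterated identity
appears in \cite[Lemma 2.1]{Mijena}, where it is derived by bivariate integration by parts
and Laplace transforms. The form of $U$ for special $\phi$ is classical
\cite[Chapter 11]{SSV}. The computation giving $1-2e^{-1}$ is an integrated version of
\cite[Lemma A.1]{KM12}, and the inequality $\psi(a)\ge(a/b)\psi(b)$ is also used in
\cite{BJK}.

The steps that we have not seen elsewhere are the lower bound in part (c) and the derivation
of \eqref{density}. The first replaces the multiple integral of \cite{BJK}. The second
replaces the Tauberian lower bound for $u$. It uses scaling only between $b/M$ and $b$, and
so covers all $b<1/\lambda_0$ with one constant.
\end{remark}

\begin{remark}[Comparing the proof of Theorem \ref{thm:sde} with earlier work]\label{r:sde}
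We keep from \cite{BJK} the idea of bounding a maximum over the grid by a sum of powers and
then telescoping the increments of $U$. Our bound on $R$ is close to the one in
\cite[Remark 5.4(b)]{BJK}. The absorption of $y(t)/2$ in Lemma \ref{gronwall} is a standard
device for the classical Euler scheme; see Pag\`es \cite[Chapter 7]{Pages}. Here it keeps
the exponent linear in $E_T$, which is the purpose of the tilting in \cite{BJK}. Guo, Liu
and Zuo \cite{GLZ} obtain a conditional stability estimate with such an exponent from
It\^o's formula. Zuo and Guo \cite{ZG} treat superlinear delay equations on equidistant
grids, for driftless subordinators with $\phi(\lambda)\ge c\lambda^\alpha$ at infinity. By
a longer argument they obtain a logarithmic factor in place of the loss of $\eps$, a
refinement that we do not pursue.
\end{remark}

\end{document}
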